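\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Gap distribution of real-valued sequences]{The metric theory of the gap distribution of real-valued sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{a(x)\}_{x=1}^\infty$ be a well-spaced real sequence with additive energy $O(N^{3-\delta})$. We prove that for almost every $\alpha$ the dilates $\alpha a(x)\bmod 1$ have Poisson local statistics, and so exponentially distributed gaps, provided that for each $s$ the inequality
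\[
|h_1a(x_1)+\dots+h_sa(x_s)|\le N^s
\]
has no nontrivial integer solution with $\sum h_i=0$ and $|h_i|\le N^s$ for all but a small proportion of the tuples $x_1,\dots,x_s\le N$. The number of solutions is irrelevant, and the correlation functions may diverge in mean. The method also shows that for every integer polynomial $P$ of degree $d$ and almost every $\alpha$, the gap distribution of $\alpha P(n)$, along the integers or the primes, is asymptotically within $O(\exp(-cd^{1/5}))$ of the exponential law.
\end{abstract}
\maketitle

\section{Introduction}

The first $N$ terms of a sequence $\{\theta_n\}_{n=1}^\infty\subset\R/\Z$ cut the circle into $N$ arcs. Let $G_N(L)$ be the proportion of these arcs which are longer than $L/N$. For independent uniform points,
\begin{equation}\label{exp law}
\lim_{N\to\infty}G_N(L)=e^{-L},\qquad L>0 .
\end{equation}
More generally, we say that the sequence has {\em Poisson local statistics} if, for $\beta$ uniform in $[0,1)$, the point process
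\[
\{N(\theta_n-\beta+m):\ n\le N,\ m\in\Z\}
\]
converges in distribution to the Poisson process of intensity one. This implies \eqref{exp law}.

The metric theory asks which sequences $a(x)$ have the property that $\theta_x=\alpha a(x)\bmod 1$ behaves in this way for Lebesgue almost all $\alpha$. For the pair correlation function much is known. After the work of Rudnick and Sarnak \cite{RS} on polynomials, Aistleitner, Larcher and Lewko \cite{ALL} showed that for integer sequences any power saving in the additive energy suffices. Rudnick and Technau \cite{RT} reduced the real-valued case to counting solutions of a Diophantine inequality and solved it for lacunary sequences; energy criteria for real sequences followed in \cite{AEM, KW}.

To our knowledge there has been no such criterion for the gaps. The law \eqref{exp law} was proved for almost all dilates of lacunary sequences by Rudnick and Zaharescu \cite{RZ} in the integer case, and by Chaubey and Yesha \cite{CY} in the real case\footnote{For the different model $\alpha^n\bmod 1$, see \cite{ABTY}.}. It is conjectured for $a(x)=x^d$, $d\ge2$, see \cite{RS, RSZ}. Recently Lutsko, Rome and Technau \cite{LRT} proved that the $\ell$-point correlation of $\alpha x^d$ is almost surely Poissonian for $d>(2\ell)^{4\ell}$. For fixed $L$ this gives \eqref{exp law} up to a negative power of $d$.

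We first state two applications of our criterion.

\begin{thm}\label{thm:poly}
Let $P\in\Z[T]$ have degree $d\ge2$, and let $b(x)=x^{1+o(1)}$ be a strictly increasing sequence of positive integers, for instance the natural numbers or the primes. Then for almost all $\alpha$ the gaps of $\alpha P(b(x))\bmod 1$ satisfy
\[
\limsup_{N\to\infty}\ \sup_{L>0}|G_N(L)-e^{-L}|\le C\exp(-cd^{1/5}),
\]
where $C,c>0$ are absolute constants.
\end{thm}

Call a sequence {\em well spaced} if $|a(x)-a(y)|\ge1$ for $x\ne y$.

\begin{thm}\label{thm:sparse}
Let $a(x)\ge1$ be well spaced. Assume that for some $\delta>0$, uniformly in $t$,
\[
\#\{x\le N: t\le a(x)<2t\}\ll N^{1-\delta}.
\]
Then $\alpha a(x)\bmod 1$ has Poisson local statistics for almost all $\alpha$.
\end{thm}

After altering finitely many terms, this covers lacunary sequences, $\exp(x^\theta)$ for every $\theta>0$, the partition function, and the integers $2^i3^j$ in increasing order.

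To state the criterion, write $[N]=\{1,\dots,N\}$ and let $E(N)$ be the additive energy, that is the number of solutions in $[N]^4$ of
\[
|a(x_1)+a(x_2)-a(x_3)-a(x_4)|<1 .
\]
The first condition is that for some $0<\delta\le1$,
\begin{equation}\label{condA}\tag{A}
E(N)\ll N^{3-\delta}.
\end{equation}
Call a tuple $(x_1,\dots,x_s)$ {\em $Q$-dependent} if there is a nonzero $h\in\Z^s$ with
\[
\sum_i h_i=0,\qquad \max_i|h_i|\le Q,\qquad \Big|\sum_i h_ia(x_i)\Big|\le Q .
\]
Let $\Delta_s(N,Q)$ be the proportion of tuples in $[N]^s$ which are $Q$-dependent. It is nondecreasing in $s$ and in $Q$. The second condition is that for all $s\ge2$ and $B>0$,
\begin{equation}\label{condB}\tag{B}
\Delta_s(N,N^s)\ll_{s,B}(\log N)^{-B}.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $a(x)$ be a well-spaced sequence of reals satisfying \eqref{condA}.
\begin{enumerate}
\item If \eqref{condB} holds, then $\alpha a(x)\bmod 1$ has Poisson local statistics for almost all $\alpha\in\R$. In particular \eqref{exp law} holds.
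\item If merely $\Delta_s(N,N^s)\to0$ for every $s$, then the same limits hold in measure on every bounded interval of $\alpha$.
\end{enumerate}
\end{thm}

The second part can be read as an inverse theorem. Suppose that \eqref{condA} holds and that the gaps are not exponential in measure. Fixing all but one of the entries of the dependent tuples, we find $s$ and $c>0$ with the following property: for infinitely many $N$ there are reals $v_1,\dots,v_s$ such that at least $cN$ of the first $N$ terms have the form
\[
\frac{h_1v_1+\dots+h_sv_s+O(N^s)}{w},\qquad h_i,w\in\Z,\quad |h_i|\le N^s,\quad 0<w\le N^s .
\]
Thus any counterexample of small energy must have bounded rank and polynomial height on a positive proportion of its terms. Sequences of polynomial growth are of this kind, and for them we obtain only approximations such as Theorem~\ref{thm:poly}. In particular we do not settle the conjecture for $\alpha x^d$ with $d$ fixed.

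The proofs in \cite{RZ, CY, LRT} estimate the mean and variance of correlation functions, which requires counting all solutions of the relevant equations or inequalities. That cannot work in the present generality. For example, let the sequence consist of the blocks $\{2^m+1,\dots,2^m+m\}$, $m\ge1$, so that Theorem~\ref{thm:sparse} applies with $\delta=1/2$. When $|\alpha|<1/(Nm)$ and $N\asymp m^2$, a whole block falls in an arc of length $1/N$. Hence the mean of the $k$-point correlation over $\alpha\in[0,1]$ is $\gg m^{k-5}$, which is unbounded for $k\ge6$.

We instead apply inclusion--exclusion only to sets of indices which satisfy no relation. Pairing off terms, as in Bonferroni inequalities for simplicial complexes \cite{Dohmen}, shows that the error depends only on how often such a set can be completed to a relation by one more index. The key point is that many completions can be chained together to violate \eqref{condB}.

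The reduction to completions is in \S\ref{sec:void}. In \S\ref{sec:ae} we pass to almost all $\alpha$, following \cite{RS, RT}. Completions are counted in \S\ref{sec:count}. In \S\ref{sec:examples} we verify the conditions for the sequences in Theorems~\ref{thm:poly} and~\ref{thm:sparse}.

\section{The void probability}\label{sec:void}

In \S\S\ref{sec:void}--\ref{sec:count} the sequence is well spaced and satisfies \eqref{condA}. Let $U\subset\R$ be a finite union of bounded half-open intervals, of total length $|U|=\lambda>0$. The {\em void probability} is
\[
V_N(U,\alpha)=\meas\{\beta\in[0,1):\ \alpha a(x)-\beta\notin U/N \bmod 1\ \text{ for all } x\le N\}.
\]
We give $\alpha$ the probability density
\[
\rho(\alpha)=\frac12\Big(\frac{\sin(\pi\alpha/2)}{\pi\alpha/2}\Big)^2,\qquad \widehat\rho(t)=\max(0,1-2|t|),
\]
which is positive almost everywhere. Let $\beta_1,\beta_2$ be uniform in $[0,1)$, with $\alpha,\beta_1,\beta_2$ independent, and write $\ave{\cdot}$ for the expectation.

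Fix an integer $R\ge1$ and set
\begin{equation}\label{parameters}
\eta=\frac{\delta}{16R},\qquad J=\Big\lceil\frac5\eta\Big\rceil,\qquad \varepsilon=\varepsilon(N)=\Delta_{2RJ}(N,N^{6J})^{1/J}.
\end{equation}
Tuples with $x_1=x_2$ are dependent, so
\begin{equation}\label{eps lower}
N^{-\eta/5}\le\varepsilon\le1 .
\end{equation}
Implied constants may depend on $R$, $U$ and the sequence, and $N$ is large.

\begin{prop}\label{prop:void}
There are functions $\mathcal E_N(\alpha)\ge0$ with $\ave{\mathcal E_N}\ll\varepsilon^{1/(4R+2)}$ such that
\[
|V_N(U,\alpha)-e^{-\lambda}|\le \frac{2\lambda^R}{R!}+\mathcal E_N(\alpha).
\]
\end{prop}

We call $y\in[N]$ a {\em completion} of $(x_1,\dots,x_k)$ of height at most $H$ if there are {\em nonzero} integers $h_0,\dots,h_k$ with
\begin{equation}\label{completion}
\sum_{i=0}^kh_i=0,\qquad |h_i|\le H,\qquad \Big|h_0a(y)+\sum_{i=1}^kh_ia(x_i)\Big|<\frac12 .
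\end{equation}
The arithmetic input, proved in \S\ref{sec:count}, is as follows.

\begin{prop}\label{prop:counting}
Let $2\le k<2R$. All but $O(\varepsilon N^k)$ tuples in $[N]^k$ have no completion of height at most $N^{2\eta}$, and fewer than $N^\eta$ completions of height at most $N$.
\end{prop}

\subsection{Free sets}
For $\iota=1,2$ let
\[
Z_\iota=\{x\in[N]:\ \alpha a(x)-\beta_\iota\in U/N\bmod 1\},\qquad Z=Z_1\cup Z_2 .
\]
Call $S\subset[N]$ {\em free} if its elements do not form an $N^3$-dependent tuple. Subsets of free sets are free, and so are all sets with at most one element. A {\em relation} on $S$ is a nonzero $h\in\Z^S$ with
\[
\sum_x h_x=0,\qquad \max_x|h_x|\le N,\qquad \Big|\sum_x h_xa(x)\Big|<\frac12 .
\]
Its height is $\max_x|h_x|$. Let $\nu(S)$ be the number of relations on $S$.

\begin{lem}\label{lem:tuples}
Let $S\subset[N]$ have $k\le2R$ elements. Then
\begin{equation}\label{upper}
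\Prob(S\subset Z)\ll N^{-k}(1+\nu(S)).
\end{equation}
If $S$ is free, then for every partition $S=S_1\sqcup S_2$,
\begin{equation}\label{exact}
\Prob(S_1\subset Z_1,\ S_2\subset Z_2)=(\lambda/N)^k+O(N^{-k-1}).
\end{equation}
\end{lem}

\begin{proof}
Fix a partition, and let $\iota(x)$ be the index of the part containing $x$. For trigonometric polynomials $\psi_x$,
\begin{equation}\label{fourier}
\Big\langle\prod_{x\in S}\psi_x\big(\alpha a(x)-\beta_{\iota(x)}\big)\Big\rangle=\sum_h\widehat\rho\Big(\sum_xh_xa(x)\Big)\prod_x\widehat\psi_x(h_x),
\end{equation}
where $h\in\Z^S$ has sum zero on $S_1$ and on $S_2$.

Selberg's construction \cite[Chapter 1]{Montgomery} gives, for every $D\ge1$, trigonometric polynomials $\psi^\pm$ of degree at most $D$ with
\[
\psi^-\le\mathbf 1_{U/N}\le\psi^+,\qquad \int_0^1\psi^\pm=\lambda/N+O(1/D).
\]
For $D=N$, all Fourier coefficients of $\psi^+$ are $O(1/N)$, because $\psi^+\ge0$. Using $\psi^+$ in \eqref{fourier} and summing over partitions gives \eqref{upper}.

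If $S$ is free, take $D=N^2$. Then only $h=0$ contributes to \eqref{fourier}. Abbreviating the values at $\alpha a(x)-\beta_{\iota(x)}$ by a subscript $x$, we have
\[
0\le\prod_x\psi^+_x-\prod_x(\mathbf 1_{U/N})_x\le\sum_x(\psi^+_x-\psi^-_x)\prod_{y\ne x}\psi^+_y .
\]
Taking expectations gives \eqref{exact}.
\end{proof}

Let $\mathcal B$ be the number of free sets $S\subset Z$ with $1\le|S|<2R$ for which there is some $y\in Z\setminus S$ such that $S\cup\{y\}$ is not free.

\begin{lem}\label{lem:bad}
We have $\ave{\mathcal B}\ll\varepsilon$. In particular, with probability $1-O(\varepsilon)$ every subset of $Z$ with at most $2R$ elements is free.
\end{lem}

\begin{proof}
Let $S$ be free with $k<2R$ elements. Apply \eqref{upper} both to $S$ and to the sets $S\cup\{y\}$. The probability that $S$ is counted by $\mathcal B$ is then
\[
\ll N^{-k}\big(w_1(S)+\min(1,w_2(S))\big),
\]
where
\[
w_1(S)=\frac1N\#\{y\notin S: S\cup\{y\}\text{ is not free}\},\qquad w_2(S)=\frac1N\sum_{y\notin S}\nu(S\cup\{y\}).
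\]
The terms $w_1$ contribute $\ll\Delta_{k+1}(N,N^3)\le\varepsilon$ in total.

Suppose that $\nu(S\cup\{y\})>0$, and let $h$ be a relation of least height $H$. It is a primitive vector, and $h_y\ne0$ since $S$ is free. If $h'$ is another relation, then $h'_yh-h_yh'$ is supported on $S$ and has sum zero. Its entries are at most $2N^2$ in absolute value, and its scalar product with $(a(x))$ is at most $N$ in absolute value. As $S$ is free, it vanishes. So every relation is an integer multiple of $h$, and
\[
\nu(S\cup\{y\})\le 2N/H .
\]
Since the sequence is well spaced, $h$ has at least three nonzero entries. Therefore $y$ is a completion, of height at most $H$, of a subset of $S$ with at least two elements.

For all but $O(\varepsilon N^k)$ sets $S$, every such subset satisfies the conclusion of Proposition~\ref{prop:counting}. For these $S$ there are $O(N^\eta)$ indices $y$ with $\nu(S\cup\{y\})>0$, and each has $H>N^{2\eta}$. Hence $w_2(S)\ll N^{-\eta}\le\varepsilon$. For the remaining $S$ we use $\min(1,w_2)\le1$. This proves the first assertion. The second follows by considering a minimal non-free subset of $Z$.
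\end{proof}

\subsection{The expected value}
Let $Y_j$ be the number of free $j$-element subsets of $Z_1$, so that $Y_0=1$, and put $\lambda_j=\lambda^j/j!$.

\begin{lem}\label{lem:expectation}
For $j\le2R$ we have $\ave{Y_j}=\lambda_j+O(\varepsilon)$. Moreover,
\begin{equation}\label{incl excl}
\Big|\mathbf 1_{\{Z_1=\emptyset\}}-\sum_{j=0}^R(-1)^jY_j\Big|\le Y_R+\mathcal B .
\end{equation}
\end{lem}

\begin{proof}
There are $\binom Nj+O(\varepsilon N^j)$ free sets of size $j$, so the first claim follows from \eqref{exact}.

If $Z_1$ is empty, the left side of \eqref{incl excl} vanishes. Otherwise fix $z\in Z_1$. In the alternating sum, each free set containing $z$ cancels with the free set obtained by deleting $z$. A set $S$ which is left over does not contain $z$, and either has $R$ elements or is such that $S\cup\{z\}$ is not free. These two kinds of sets are counted by $Y_R$ and $\mathcal B$ respectively.
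\end{proof}

\subsection{The variance}
Put $y_j(\alpha)=\int_0^1Y_j\,d\beta_1$. The union of two free sets need not be free, so we truncate $y_j$ before computing its variance.

\begin{lem}\label{lem:variance}
For $1\le j\le R$ we have $\ave{|y_j-\lambda_j|}\ll\varepsilon^{1/(4R+2)}$.
\end{lem}

\begin{proof}
Let $M=\varepsilon^{-1/(2R+1)}\ge1$ and set
\[
X=Y_j\mathbf 1_{\{|Z_1|\le j+M\}},\qquad g(\alpha)=\int_0^1X\,d\beta_1 .
\]
Then $X\ll M^R$. If $|Z_1|>j+M$, each free $j$-element subset of $Z_1$ is either counted by $\mathcal B$ or contained in more than $M$ free subsets of $Z_1$ of size $j+1$. Hence
\[
0\le Y_j-X\le\mathcal B+\frac{j+1}{M}Y_{j+1}.
\]
By Lemmas~\ref{lem:bad} and~\ref{lem:expectation},
\begin{equation}\label{truncation}
\ave{|y_j-g|}\ll 1/M,\qquad \ave{g}=\lambda_j+O(1/M).
\end{equation}

Define $X'$ like $X$, with $Z_2$ in place of $Z_1$, so that $\ave{g^2}=\ave{XX'}$. We have $\Prob(Z_1\cap Z_2\ne\emptyset)\le\lambda^2/N$. So by Lemma~\ref{lem:bad}, outside an event of probability $O(\varepsilon)$ the sets $Z_1,Z_2$ are disjoint and all subsets of $Z$ of size $2j$ are free. In that case $XX'$ is at most the number of pairs of disjoint $j$-element sets $S_1\subset Z_1$, $S_2\subset Z_2$ with free union. By \eqref{exact}, this number has expectation at most $\lambda_j^2+O(1/N)$. On the exceptional event we use $XX'\ll M^{2R}$. Therefore
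\[
\Var g\ll \varepsilon M^{2R}+1/M\ll1/M .
\]
The lemma follows from \eqref{truncation} and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:void}]
Integrate \eqref{incl excl} over $\beta_1$ and $\beta_2$. Since $e^{-\lambda}$ lies between any two consecutive partial sums of its Taylor series,
\[
\Big|e^{-\lambda}-\sum_{j=0}^R(-1)^j\lambda_j\Big|\le\lambda_R .
\]
The claimed inequality thus holds with
\[
\mathcal E_N(\alpha)=2\sum_{j=1}^R|y_j(\alpha)-\lambda_j|+\int_0^1\!\!\int_0^1\mathcal B\,d\beta_1\,d\beta_2 ,
\]
whose mean is bounded by Lemmas~\ref{lem:bad} and~\ref{lem:variance}.
\end{proof}

\section{Almost everywhere convergence: Proof of Theorem~\ref{thm:main}}\label{sec:ae}

\subsection{Preparations}
Call $U$ {\em rational} if its endpoints are rational. We use Kallenberg's criterion \cite[Theorem 4.7]{Kallenberg} in the following form. Suppose that a sequence of point processes on $\R$ all have Lebesgue measure as their intensity, and that for every rational $U$ the probability of having no point in $U$ tends to $e^{-|U|}$. Then the processes converge in distribution to the Poisson process of intensity one. Our processes have the required intensity, since $\beta$ is uniform.

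The gaps can be read off directly from $V_N(L):=V_N([0,L),\alpha)$. An arc of length $\ell/N$ between consecutive points contributes $\max(0,\ell-L)/N$ to $V_N(L)$, so $V_N(L)=\int_L^\infty G_N$. As $G_N$ is nonincreasing, for $0<u<L$ we have
\begin{equation}\label{gaps from voids}
\frac{V_N(L)-V_N(L+u)}{u}\le G_N(L)\le\frac{V_N(L-u)-V_N(L)}{u}.
\end{equation}
Hence $V_N(L)\to e^{-L}$ for all rational $L$ implies \eqref{exp law}.

\begin{lem}\label{lem:ae}
Fix $R$, and assume that $\varepsilon(N)\ll_B(\log N)^{-B}$ for every $B$. Then for almost all $\alpha$ and every $U$,
\begin{equation}\label{limsup}
\limsup_{N\to\infty}\big|V_N(U,\alpha)-e^{-|U|}\big|\le\frac{2|U|^R}{R!}.
\end{equation}
\end{lem}

\begin{proof}
Let $N_m=\lfloor e^{\sqrt m}\rfloor$. By Proposition~\ref{prop:void}, $\ave{\mathcal E_{N_m}}\ll m^{-2}$, so $\mathcal E_{N_m}(\alpha)\to0$ almost everywhere. Thus for almost all $\alpha$, \eqref{limsup} holds along $N_m$ for every rational $U$.

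Given any $U$, choose rational $U^\pm$ such that the closure of $U^-$ lies in the interior of $U$, and the closure of $U$ lies in the interior of $U^+$. Since $N_{m+1}/N_m\to1$, for large $m$ and $N_m\le N\le N_{m+1}$ we have
\[
U^-/N_m\subset U/N\subset U^+/N_{m+1}.
\]
Adding points or enlarging the window decreases the void probability, so
\[
V_{N_{m+1}}(U^+,\alpha)\le V_N(U,\alpha)\le V_{N_m}(U^-,\alpha).
\]
Now let $m\to\infty$, and then let $|U^\pm|\to|U|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For each $R$ we have $\varepsilon(N)^J\le\Delta_s(N,N^s)$ with $s=6RJ$. If \eqref{condB} holds, Lemma~\ref{lem:ae} therefore applies to every $R$. Letting $R\to\infty$, we find that for almost all $\alpha$, $V_N(U,\alpha)\to e^{-|U|}$ for all $U$. Kallenberg's criterion and \eqref{gaps from voids} give the first part.

Under the hypothesis of the second part, $\varepsilon(N)\to0$ for each $R$. Proposition~\ref{prop:void} then gives $\ave{|V_N(U,\cdot)-e^{-|U|}|}\to0$. So every sequence of values of $N$ has a subsequence along which $V_N(U,\alpha)\to e^{-|U|}$ for almost all $\alpha$ and all rational $U$. Along that subsequence the point processes and the gap distributions converge almost everywhere. This is convergence in measure. \qed

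\section{Counting completions}\label{sec:count}

Fix $2\le k<2R$. The two lemmas of this section prove Proposition~\ref{prop:counting}.

\subsection{Completions of small height}

\begin{lem}
The number of tuples in $[N]^k$ having a completion of height at most $N^{2\eta}$ is $O(N^{k-\delta/4})$, and hence $O(\varepsilon N^k)$.
\end{lem}

\begin{proof}
Put $S(\alpha)=\sum_{x\le N}e^{2\pi i\alpha a(x)}$ and $\rho_1(\alpha)=(\sin(\pi\alpha)/\pi\alpha)^2$, so that $\widehat\rho_1(t)=\max(0,1-|t|)$. For every nonzero integer $h$,
\[
\int_\R|S(h\alpha)|^2\rho_1(\alpha)\,d\alpha=N,\qquad \int_\R|S(h\alpha)|^4\rho_1(\alpha)\,d\alpha\le E(N).
\]
For fixed nonzero $h_0,\dots,h_k$, the number of solutions $(y,x_1,\dots,x_k)$ of the last inequality in \eqref{completion} is at most
\[
2\int_\R\prod_{i=0}^k|S(h_i\alpha)|\,\rho_1(\alpha)\,d\alpha\le 2N^{k-2}N^{1/2}E(N)^{1/2}\ll N^{k-\delta/2}.
\]
Here we bounded $k-2$ factors trivially, and used H\"older's inequality with exponents $2,4,4$ on the other three. There are $\ll N^{2\eta k}\le N^{\delta/4}$ choices of $h$. The last assertion follows from \eqref{eps lower}.
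\end{proof}

\subsection{Tuples with many completions}

\begin{lem}
Let $p$ be the proportion of tuples in $[N]^k$ having at least $N^\eta$ completions of height at most $N$. Then $p\ll\varepsilon$.
\end{lem}

\begin{proof}
By \eqref{eps lower} we may assume that $p\ge N^{-\eta/4}$. Write a tuple as $(x,f)$, with $x\in[N]$ and $f=(f_2,\dots,f_k)\in[N]^{k-1}$. For each completion $y$ of $(x,f)$ of height at most $N$, fix one solution $h$ of \eqref{completion}. Call $(y,\lfloor\log_2|h_0|\rfloor)$ the {\em type} of this completion. There are at most $2N\log N$ types.

\smallskip
{\em Step 1: Blocks.} Fix $f$, and consider the set of $x$ such that $(x,f)$ has at least $N^\eta$ completions. Let $m=\lceil N^{\eta/2}\rceil$. Among any $pN/2$ or more elements of this set, at least $pN^\eta/(4\log N)\ge m$ have a completion of one common type. We may thus greedily remove disjoint {\em blocks} of $m$ elements, each with a common type, until fewer than $pN/2$ elements remain. On average over $f$, the blocks cover at least $pN/2$ elements.

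Suppose that $x,x'$ lie in one block of $f$, and let $h,h'$ be the solutions chosen for their common completion $y$. Eliminating $a(y)$ gives
\begin{equation}\label{step}
a(x')=\kappa\,a(x)+\sum_{i=2}^k\mu_ia(f_i)+\theta,
\end{equation}
where
\[
\kappa=\frac{h_0'h_1}{h_0h_1'},\qquad \mu_i=\frac{h_0'h_i-h_0h_i'}{h_0h_1'},\qquad |\theta|<\frac{|h_0|+|h_0'|}{2|h_0h_1'|}\le\frac32 .
\]
The bound on $\theta$ uses $|h_0'|<2|h_0|$. For the same reason $|\kappa|,|\mu_i|\le3N$. These numbers have a common denominator at most $N^2$. Since $h$ and $h'$ have sum zero,
\begin{equation}\label{kappa}
\kappa=1-\sum_i\mu_i\ne0 .
\end{equation}
As the sequence is well spaced, $x$, $f$ and $\mu=(\mu_i)$ leave at most three possibilities for $x'$.

\smallskip
{\em Step 2: Walks.} Given $(x_0,f^{(1)},\dots,f^{(J)})$, a {\em walk} is a sequence $x_1,\dots,x_J$ such that $x_{j-1}$ and $x_j$ lie in one block of $f^{(j)}$ for every $j$. We count walks by the spectral argument familiar from the Blakley--Roy inequality \cite{BR}.

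Give $[N]$ the uniform probability measure. Let $T_f$ be the operator which replaces a function by its mean on each block of $f$, and by zero outside the blocks. It is an orthogonal projection. So the average $T$ of the $T_f$ is positive semidefinite, and $(T\mathbf 1,\mathbf 1)\ge p/2$ by Step 1. The spectral theorem and Jensen's inequality give $(T^J\mathbf 1,\mathbf 1)\ge(p/2)^J$.

The number of walks is $m^JW$, where
\[
W=(T_{f^{(1)}}\cdots T_{f^{(J)}}\mathbf 1)(x_0)\in[0,1],
\]
and the mean of $W$ over $(x_0,f^{(1)},\dots,f^{(J)})$ is $(T^J\mathbf 1,\mathbf 1)$. Hence $W\ge\frac12(p/2)^J$ for a proportion at least $\frac12(p/2)^J$ of these tuples. For each of them, since $pm\ge N^{\eta/4}$ and $J\ge5/\eta$, the number of walks is at least
\[
\tfrac12(pm/2)^J\ge2^{-J-1}N^{5/4}>3^JN .
\]

\smallskip
{\em Step 3: A collision.} Fix such a tuple. To each walk attach the {\em word} $(\mu^{(1)},\dots,\mu^{(J)})$ supplied by \eqref{step}. At most $3^J$ walks share a word. So there are two walks with different words and the same endpoint $x_J$.

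Iterating \eqref{step} along a walk gives
\[
a(x_J)=\Big(\prod_{j=1}^J\kappa^{(j)}\Big)a(x_0)+\sum_{j=1}^J\sum_{i=2}^k\Big(\mu_i^{(j)}\prod_{l>j}\kappa^{(l)}\Big)a(f_i^{(j)})+O(N^J).
\]
The coefficients on the right have sum one, are $O(N^J)$, and have a common denominator at most $N^{2J}$. They also determine the word. Indeed, they include $\mu^{(J)}$, which determines $\kappa^{(J)}\ne0$ by \eqref{kappa}; this in turn determines $\mu^{(J-1)}$, and so on.

Subtract the expansions for our two walks and clear denominators. We obtain a nonzero integer vector with sum zero and entries $O(N^{5J})$, whose scalar product with the values of $a$ at $(x_0,f^{(1)},\dots,f^{(J)})$ is $O(N^{5J})$. This tuple is therefore $N^{6J}$-dependent. It has $1+J(k-1)\le2RJ$ entries, so
\[
\tfrac12(p/2)^J\le\Delta_{2RJ}(N,N^{6J})=\varepsilon^J . \qedhere
\]
\end{proof}

\section{Sparse sequences and polynomials}\label{sec:examples}

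\subsection{Proof of Theorem~\ref{thm:sparse}}
We may take $\delta\le1$. In a solution counted by $E(N)$, assume by symmetry that $a(x_1)$ is the largest term and that $a(x_3)\ge a(x_4)$. Then $a(x_3)\le a(x_1)\le3a(x_3)$. So there are $O(N^{2-\delta})$ choices of $(x_1,x_3)$, then $N$ choices of $x_2$, and at most two of $x_4$. This gives \eqref{condA}.

In an $N^s$-dependent $s$-tuple, let $a(x_i)\ge a(x_j)$ be the two largest terms with nonzero coefficients. Then $a(x_i)\le(s+1)N^sa(x_j)$. Given $x_j$, this confines $a(x_i)$ to $O(\log N)$ dyadic intervals. Hence $\Delta_s(N,N^s)\ll N^{-\delta}\log N$, which gives \eqref{condB}. Now apply Theorem~\ref{thm:main}. \qed

\subsection{Dependent tuples of polynomial values}
Let $s,A\ge1$ be integers, and put $t=4s$ and $D=2At$. Let $P\in\Z[T]$ have degree
\begin{equation}\label{degree}
d\ge t(t+D).
\end{equation}
We turn a numerical relation among values of $P$ into a polynomial identity by Siegel's lemma. The identity is then excluded by the classical Wronskian argument, as used in Waring's problem for polynomials \cite{NS}.

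\begin{lem}\label{lem:wronskian}
There is a nonzero polynomial $\Phi(j_1,\dots,j_t)$ such that, whenever $\Phi(j)\ne0$, the only solution of
\[
\sum_{l=1}^tq_l(T)P(T+j_l)=0,\qquad q_l\in\C[T],\quad \deg q_l<D,
\]
is $q_1=\dots=q_t=0$.
\end{lem}

\begin{proof}
The map $(q_l)\mapsto\sum_l q_l(T)P(T+j_l)$ is linear, with matrix entries that are polynomials in $j$. It suffices to find one $j$ for which it is injective, since we can then take $\Phi$ to be a suitable maximal minor.

First let $P=T^d$ and let the $j_l$ be distinct. Take a nontrivial relation with the least number $u\ge2$ of nonzero terms $F_l=q_l(T)(T+j_l)^d$. Any $u-1$ of these terms are linearly independent, and their Wronskian is, up to sign, the same nonzero polynomial. It has degree at most $(u-1)(d+D-1)$, and is divisible by $(T+j_l)^{d-u+2}$ for each of the $u$ indices $l$. Hence
\[
d\le u(u-2)+(u-1)(D-1),
\]
contradicting \eqref{degree}.

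For general $P$, as $z\to\infty$ the polynomial $z^{-d}P(zT+zj_l)$ tends to a fixed nonzero multiple of $(T+j_l)^d$. Injectivity is an open condition. After rescaling $T$, we see that the map is injective at $zj$ for large $z$.
\end{proof}

\begin{lem}\label{lem:siegel}
Uniformly in $v_1,\dots,v_s\in\Z$, there are $O_{P,s,A}(X^{1-1/(5d)})$ integers $1\le n\le X$ for which
\[
wP(n)=h_1v_1+\dots+h_sv_s
\]
has a solution in integers with $0<|w|\le X^A$ and $|h_i|\le X^A$.
\end{lem}

\begin{proof}
Let $X$ be large. It is enough to show that an interval of length $X^{1/(5d)}$ inside $(X^{1/2},X]$ contains at most $\deg\Phi$ such integers. Suppose that it contains more, and let $n$ be the least of them. A nonzero polynomial cannot vanish on a product of sets each larger than its degree. So there are $0\le j_l\le X^{1/(5d)}$ with $\Phi(j)\ne0$ and
\[
w_lP(n+j_l)=\sum_{i=1}^sh_{li}v_i,\qquad l=1,\dots,t,
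\]
where $0<|w_l|\le X^A$ and $|h_{li}|\le X^A$.

Consider the system
\[
\sum_{l=1}^tq_l(n)\,h_{li}\prod_{l'\ne l}w_{l'}=0,\qquad i=1,\dots,s,
\]
in the $tD=4sD$ coefficients of polynomials $q_l\in\Z[T]$ of degree less than $D$. The coefficients of the system are at most $n^{D-1}X^{At}\le n^{2D-1}$ in absolute value. Siegel's lemma states that $s$ homogeneous linear equations in $r>s$ unknowns, with integer coefficients bounded by $H$, have a nonzero integer solution bounded by $(rH)^{s/(r-s)}$. Here this gives a nontrivial solution whose coefficients are
\[
\ll n^{(2D-1)/(4D-1)}\le n^{1/2}.
\]

The polynomial $F(T)=\sum_lq_l(T)P(T+j_l)\in\Z[T]$ vanishes at $T=n$, by construction. Its coefficients are $\ll n^{1/2}X^{1/5}\le n^{9/10}$, and so are less than $n$ in absolute value. If $F$ were nonzero, its lowest nonzero coefficient would be divisible by $n$. Hence $F=0$, which contradicts Lemma~\ref{lem:wronskian}.
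\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
Put $a(x)=P(b(x))$. These integers are distinct for large $x$. Altering finitely many terms changes $G_N$ and $\Delta_s$ by $O(1/N)$, and $E(N)$ by $O(N^2)$. We may therefore treat the sequence as well spaced.

If $P(u)-P(v)=m\ne0$, then $u-v$ divides $m$, and each value of $u-v$ leaves at most $d-1$ choices of $v$. The divisor bound gives $E(N)\ll N^{5/2}$, so \eqref{condA} holds with $\delta=1/2$.

For given $R$, the parameters \eqref{parameters} have $J=160R$. Put $s=2RJ$ and $A=6J$. Then \eqref{degree} holds once $d\ge C_0R^5$, with $C_0$ absolute, and we take the largest such $R$. By choosing the constant $C$ of the theorem large enough, we may assume that $R$ is large.

In an $N^A$-dependent $s$-tuple some entry has a nonzero coefficient. Fix the other $s-1$ entries. Apply Lemma~\ref{lem:siegel} with $X=b(N)$, taking for $v_1,\dots,v_s$ the values of $a$ at these entries together with the number $1$. This gives
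\[
\Delta_s(N,N^A)\ll \frac{b(N)^{1-1/(5d)}}{N}\ll N^{-1/(6d)} .
\]
Thus Lemma~\ref{lem:ae} applies. For almost all $\alpha$ and all $0<L\le R/9$,
\[
\limsup_{N\to\infty}|V_N(L)-e^{-L}|\le2\Big(\frac{eL}{R}\Big)^R\le2e^{-R}.
\]
Using \eqref{gaps from voids} with $u=e^{-R/2}$, we obtain
\[
\limsup_{N\to\infty}|G_N(L)-e^{-L}|\ll e^{-R/2},\qquad 2u\le L\le R/10,
\]
with an absolute implied constant. Apply this at the finitely many multiples of $u$ in that range. Both $G_N(L)$ and $e^{-L}$ are nonincreasing with values in $[0,1]$, so
\[
\limsup_{N\to\infty}\ \sup_{L>0}|G_N(L)-e^{-L}|\ll e^{-R/10}.
\]
Since $R\gg d^{1/5}$, the theorem follows. \qed

\end{document}
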